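# The Gaussian is least favourable for high-dimensional location testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that detecting a location shift under an arbitrary noise distribution with covariance Σ is no harder than detecting it under Gaussian noise with covariance Σ. Only two moments are assumed, and the coordinates may be arbitrarily dependent. A polynomial-time test that does not know Σ, and is valid in finite samples under every null distribution, attains the Gaussian minimax separation up to an absolute constant. This holds in every dimension and down to exponentially small error probabilities. In high effective dimension, a second test attains the exact Gaussian constant. We also construct an estimator with Gaussian-chaos deviations for the mean of any square-integrable kernel of order two. The Chen–Qin, spatial sign and spatial rank tests all fail to attain the Gaussian separation.

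## 1. The problem and previous results

Let $X_1,\dots,X_{n_1}\sim P$ and $Y_1,\dots,Y_{n_2}\sim Q$ be independent observations in $\mathbb R^d$ or a separable Hilbert space. When the covariances $\Sigma_P,\Sigma_Q$ exist, put
$$\mu=EY-EX,\qquad \Omega=\frac{\Sigma_P}{n_1}+\frac{\Sigma_Q}{n_2},\qquad n=\frac{n_1n_2}{n_1+n_2}.$$
In the *shift model*, $Y$ has the law of $X+\mu$, both covariances equal $\Sigma$, and $\Omega=\Sigma/n$.

We write $|\cdot|$ for the vector norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Hilbert–Schmidt norm. The error probabilities are $\alpha,\beta\in(0,1/4]$, and $z_\alpha$ is the upper $\alpha$-quantile of $N(0,1)$. Throughout,
$$\delta=\min(\alpha,\beta),\qquad k=\log(1/\delta).$$
Unsubscripted $C,c$ denote positive absolute constants.

In one dimension, Chernoff and Savage [8] showed that a distribution-free test can be asymptotically at least as efficient as the $t$-test for every regular noise law. Chakraborty and Chaudhuri [6] studied the corresponding comparison in high dimension. They showed that spatial sign and rank tests match the mean-based test under $\rho$-mixing, and beat it for randomly scaled mixing sequences. The question behind such comparisons is:

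> Is there one test that, for every noise distribution, does as well as the best test for Gaussian noise with the same covariance?

Three kinds of result were known.

**Structured models, fixed level.** The tests of Bai–Saranadasa [1] and Chen–Qin [7] asymptotically reach power $1-\beta$ when
$$n|\mu|^2=(z_\alpha+z_\beta)\sqrt{2\operatorname{tr}\Sigma^2}.\tag{1}$$
This was proved for linear factor models with higher moments. The power comparisons for spatial signs and ranks assume elliptical or (randomly scaled) mixing structure [6, 20].

**Gaussian data.** The optimal separation is
$$n|\mu|^2\asymp \sqrt k\,\|\Sigma\|_F+k\|\Sigma\|.\tag{2}$$
See [13] for the classical theory and [11] for prescribed errors in the isotropic case. Blanchard and Fermanian [3] give nonasymptotic tests with unknown covariance for Gaussian or bounded data, at separation of order $k\|\Sigma\|_F$.

**Two moments only.** Median-of-means versions of U-statistics [14, 4] give $k\|\Sigma\|_F$. Plugging in a sub-Gaussian mean estimator [17, 12] gives $\operatorname{tr}\Sigma+k\|\Sigma\|$. To my knowledge, the best general guarantee was therefore
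$$\min\{k\|\Sigma\|_F,\ \operatorname{tr}\Sigma+k\|\Sigma\|\}.\tag{3}$$
This is polynomially worse than (2). For $\Sigma=I_d$ and $k=\sqrt d$, it is $d$ instead of $d^{3/4}$. The heavy-tailed testing results of [16] concern independent coordinates and fixed error probabilities.

We attain (2) under two moments, and then (1).

## 2. Results

For a kernel $f\in L^2(P\otimes P)$, let $\|f\|_{\rm op}$ be the norm of its integral operator on $L^2(P)$.

**Theorem 1 (estimation).**

(a) Let $\min(n_1,n_2)\ge300k$. There is an estimator $\hat\theta$, depending only on the data and $\delta$, such that for all $P,Q$ with finite second moments, with probability at least $1-\delta$,
$$\big|\hat\theta-|\mu|^2\big|\le C\Big(\sqrt{k\langle\mu,\Omega\mu\rangle}+\sqrt k\,\|\Omega\|_F+k\|\Omega\|\Big).$$

(b) Let $h\in L^2(P\otimes P)$ be symmetric, with Hoeffding decomposition $h(x,y)=\theta+h_1(x)+h_1(y)+h_2(x,y)$. From $N\ge300k$ observations, $h$ and $\delta$, one can compute $\hat\theta$ such that, with probability at least $1-\delta$,
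$$|\hat\theta-\theta|\le C\Big(\|h_1\|_2\sqrt{\frac kN}+\|h_2\|_2\frac{\sqrt k}{N}+\|h_2\|_{\rm op}\frac kN\Big).$$

Both estimators run in polynomial time. Both bounds remain true if an adversary who sees the data replaces up to $k$ observations.

The bound in (a) has the order of the deviations of $|\bar Y-\bar X|^2-\operatorname{tr}\Omega$ for Gaussian data. For degenerate kernels, (b) improves the bound $\|h_2\|_2\,k/N$ of Joly and Lugosi [14] to the Hanson–Wright form.

**Theorem 2 (optimal rate).** Let $n_0=\min(n_1,n_2)\ge300k$. There is a polynomial-time test, depending only on the data and $\delta$, with these properties.

1. If $P=Q$, it rejects with probability at most $\delta$. No moments are needed.
2. It rejects with probability at least $1-\delta$ whenever $P,Q$ have finite second moments and
$$n_0|\mu|^2>C\big(\sqrt k\,\|\Sigma_P+\Sigma_Q\|_F+k\|\Sigma_P+\Sigma_Q\|\big).$$

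Both properties remain true if up to $k$ observations are replaced adversarially.

**Theorem 3 (exact constant).** For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that the following holds when $n\ge C_\varepsilon k$. There is a randomized test, depending only on the data and $\alpha,\beta,\varepsilon$, that has level $\alpha$ for every $P=Q$. It has power at least $1-\beta$ in every shift model with
$$n|\mu|^2>(1+\varepsilon)(z_\alpha+z_\beta)\sqrt{2\operatorname{tr}\Sigma^2}+C_\varepsilon k\|\Sigma\|.$$

To state optimality, fix $\Sigma\ne0$. Let $\rho_{\rm all}$ be the infimum of the $\rho$ for which some test has level $\alpha$, and power at least $1-\beta$ whenever $|\mu|\ge\rho$, over all shift models with covariance $\Sigma$. Define $\rho_{\rm Gauss}\le\rho_{\rm all}$ in the same way over Gaussian shift models. The next proposition is of classical type [13], and we prove it in the uniform form we need.

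**Proposition 4.**

(a) Always $n\rho_{\rm Gauss}^2\ge\frac14(\sqrt k\|\Sigma\|_F+k\|\Sigma\|)$.

(b) Along any sequence with $k\|\Sigma\|^2=o(\operatorname{tr}\Sigma^2)$, we have $n\rho_{\rm Gauss}^2\ge(1-o(1))(z_\alpha+z_\beta)\sqrt{2\operatorname{tr}\Sigma^2}$.

Together with Theorems 2 and 3, this answers the question.

**Corollary.** If $\min(n_1,n_2)\ge300k$, then $\rho_{\rm all}\le C\rho_{\rm Gauss}$ for every $\Sigma$. Along any sequence with $k=o(n)$ and $k=o(\operatorname{tr}\Sigma^2/\|\Sigma\|^2)$,
$$n\rho_{\rm all}^2\sim n\rho_{\rm Gauss}^2\sim(z_\alpha+z_\beta)\sqrt{2\operatorname{tr}\Sigma^2}.$$

For fixed $\alpha,\beta$, the condition on $\Sigma$ is equivalent to the Chen–Qin condition $\operatorname{tr}\Sigma^4=o((\operatorname{tr}\Sigma^2)^2)$. No other structure is needed.

**Remarks.**

- Theorems 2 and 3 cover the one-sample problem with data symmetric about $\mu$. Negating half the sample gives a shift model with the same signal-to-noise ratio.
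- The procedures use only inner products. Theorems 1 and 2 therefore apply to the maximum mean discrepancy, including unbounded kernels.
- A restriction like $k\lesssim n$ is necessary for a test valid under all nulls. If $n_1=n_2=N$, the alternative $(P,Q)$ has density at most $4^N$ relative to the null with common law $(P+Q)/2$. Hence $1-\beta\le4^N\alpha$.

Section 7 shows that the mean, spatial sign and spatial rank tests compared in [6] do not attain (2).

## 3. Regularizing a kernel matrix

A *line* of a matrix is a row or a column. We show that deleting a small fraction of the lines of a heavy-tailed kernel matrix gives it the operator norm bound of its Gaussian counterpart.

The first lemma uses the barrier method of Batson, Spielman and Srivastava [2, 19]. A related subset bound appears in [10].

**Lemma 5.** Let $\xi_1,\dots,\xi_m$ be i.i.d. in a Hilbert space, with $S=E\,\xi\otimes\xi$ of finite trace, and let $0<p<1/2$. There is a random set $I\subset[m]$ such that:

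- the event $\{a\in I\}$ is determined by $\xi_1,\dots,\xi_a$;
- $\Pr(a\notin I\mid\xi_1,\dots,\xi_{a-1})\le2p$;
- $\sum_{a\in I}\xi_a\otimes\xi_a\preceq p^{-1}\big((\operatorname{tr}S)\,\mathrm{Id}+mS\big)$.

*Proof.* Assume $S\neq0$. We maintain positive invertible operators $A_a$ with $\operatorname{tr}(SA_a^{-1})\le p$, starting from $A_0=p^{-1}(\operatorname{tr}S)\,\mathrm{Id}$. Given $A=A_{a-1}$, put $R=(A+S/p)^{-1}$ and
$$D=\operatorname{tr}(SA^{-1})-\operatorname{tr}(SR)=p^{-1}\operatorname{tr}(SA^{-1}SR)\ge p^{-1}\operatorname{tr}(SRSR)>0.$$
Accept $a$ into $I$ if
$$\langle\xi_a,R\xi_a\rangle+\langle\xi_a,RSR\xi_a\rangle/D<1.$$
The left side has conditional mean at most $2p$, so Markov's inequality bounds the rejection probability.

On rejection set $A_a=R^{-1}$. On acceptance set $A_a=R^{-1}-\xi_a\otimes\xi_a$, which is positive and invertible because $\langle\xi_a,R\xi_a\rangle<1$. In that case the Sherman–Morrison formula gives
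$$\operatorname{tr}(SA_a^{-1})=\operatorname{tr}(SR)+\frac{\langle\xi_a,RSR\xi_a\rangle}{1-\langle\xi_a,R\xi_a\rangle}\le\operatorname{tr}(SR)+D\le p.$$
The last assertion of the lemma is $A_m\succeq0$. ∎

**Lemma 6.** Let $m=50t$ with $t$ a positive integer. Let $U_1,\dots,U_{2m}$ be i.i.d., and let $f$ be a square-integrable kernel. With probability at least $1-2e^{-t}$, one can delete at most $t/2$ lines from $(f(U_a,U_{m+b}))_{a,b\le m}$ so that the remaining matrix has norm at most
$$\Lambda=C\big(\sqrt m\,\|f\|_2+m\|f\|_{\rm op}\big).\tag{4}$$

*Proof.* Take $p=e^{-5}/400$. The number of rejections in Lemma 5 is stochastically dominated by $\mathrm{Bin}(m,2p)$. It exceeds $t/4$ with probability at most $(400ep)^{t/4}=e^{-t}$.

First apply Lemma 5 to the $L^2$ functions $\xi_a=f(U_a,\cdot)$. Here $\operatorname{tr}S=\|f\|_2^2$ and $\|S\|=\|f\|_{\rm op}^2$. The Gram matrix $S'=(\langle\xi_a,\xi_{a'}\rangle)_{a,a'\in I}$ of the accepted rows therefore satisfies
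$$\|S'\|\le p^{-1}(\|f\|_2^2+m\|f\|_{\rm op}^2).$$

Now condition on $U_1,\dots,U_m$. The columns $(f(U_a,U_{m+b}))_{a\in I}$ are i.i.d. with second moment matrix $S'$, and $\operatorname{tr}S'\le m\|S'\|$. Applying Lemma 5 to the columns leaves a matrix whose squared norm is at most $2m\|S'\|/p$. ∎

## 4. Proofs of Theorems 1 and 2

The deletions in Lemma 6 depend on the unknown distribution. We replace them by a deterministic filter. Spectral filtering comes from robust estimation [9], and was used for Gaussian mean testing in [5].

**The filter.** The input is an $m\times m$ matrix $H$, with $m=50t$. Give each line a budget of 1, and let $J$ denote an all-ones matrix of the appropriate size. For $r=1,\dots,6t$:

1. Let $H_r$ be the current submatrix and $\theta_r$ the average of its entries. Put $\lambda_r=\|H_r-\theta_rJ\|$.
2. Let $x,y$ be a top pair of unit singular vectors of $H_r-\theta_rJ$. Charge $\tau x_a^2$ to row $a$ and $\tau y_b^2$ to column $b$, with $\tau\ge0$ as large as the budgets allow.
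3. Delete one line whose budget is zero.

Output the pair $(\hat\theta,\hat\lambda)=(\theta_r,\lambda_r)$ with the smallest $\lambda_r$.

**Lemma 7.** Suppose that deleting at most $t$ lines from $H-\theta J$ leaves a matrix of norm at most $\Lambda$. Then $\hat\lambda\le8\Lambda$ and $|\hat\theta-\theta|\le4\Lambda/m$.

*Proof.* Call those lines bad. Fix a round, and write $A=H_r-\theta_rJ$ and $\lambda=\lambda_r$. Let $A'$ be $A$ with its bad lines removed. Its dimensions $m_1,m_2$ are at least $43t$.

The entries of $A$ sum to zero. If $A$ has $t_1$ bad rows and $t_2$ bad columns, the sum of the entries of $A'$ is therefore at most
$$\lambda(\sqrt{t_1m}+\sqrt{t_2m})\le\lambda\sqrt{2tm}=10t\lambda$$
in absolute value. Also $\|A'-(\theta-\theta_r)J\|\le\Lambda$. Consequently
$$|\theta-\theta_r|\sqrt{m_1m_2}\le\Lambda+\lambda/4,\qquad\|A'\|\le2\Lambda+\lambda/4.\tag{5}$$

Let $x_B,y_B$ be the parts of $x,y$ on bad lines, and put $w=|x_B|^2+|y_B|^2$. Since $Ay=\lambda x$ and $A^\top x=\lambda y$,
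$$\|A'\|\ge(x-x_B)^\top A(y-y_B)=\lambda(1-w)+x_B^\top Ay_B\ge\lambda(1-\tfrac32w).$$
If $\lambda>8\Lambda$, then (5) forces $w>1/3$. So the bad lines pay more than one sixth of any charge made in that round.

The total charge is at least $6t$, and the bad lines can pay at most $t$. Hence some round has $\lambda_r\le8\Lambda$. At the selected round, (5) gives $|\hat\theta-\theta|\le3\Lambda/(43t)\le4\Lambda/m$. ∎

**Proof of Theorem 1.** Take $t=\lceil2k\rceil\le3k$ and $m=50t$, so that $2e^{-t}\le\delta$.

(a) Cut each sample into $2m$ blocks of equal size, discarding any remainder. Let $Z_a$ be the mean of the $a$-th $Y$-block minus the mean of the $a$-th $X$-block. These vectors are i.i.d. with mean $\mu$ and covariance $\Gamma\preceq4m\Omega$. Run the filter on
$$H_{ab}=\langle Z_a,Z_{m+b}\rangle.$$
With $w=z-\mu$ and $w'=z'-\mu$, the centred kernel is
$$f(z,z')=\langle z,z'\rangle-|\mu|^2=\langle\mu,w\rangle+\langle\mu,w'\rangle+\langle w,w'\rangle.$$
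Thus $\|f\|_2^2=2\langle\mu,\Gamma\mu\rangle+\|\Gamma\|_F^2$ and $\|f\|_{\rm op}\le2\langle\mu,\Gamma\mu\rangle^{1/2}+\|\Gamma\|$. The quantity in (4) satisfies
$$\Lambda/m\le C\big(\sqrt{k\langle\mu,\Omega\mu\rangle}+\sqrt k\|\Omega\|_F+k\|\Omega\|\big).\tag{6}$$
Each corrupted observation affects at most one line, so corruption adds at most $k\le t/2$ bad lines. Lemmas 6 and 7 finish the proof.

(b) Use $2m$ blocks of size $s=\lfloor N/2m\rfloor$. Let $H_{ab}$ be the average of $h$ over block $a$ times block $m+b$.

Write $h_2=\sum_j\nu_j\,e_j\otimes e_j$ with orthonormal centred $e_j$. The block functions $s^{-1/2}\sum_{i\le s}e_j(x_i)$ are again orthonormal, so the block average of $h_2$ has eigenvalues $\nu_j/s$. The centred block kernel $f$ therefore satisfies
$$\|f\|_2^2=\frac{2\|h_1\|_2^2}s+\frac{\|h_2\|_2^2}{s^2},\qquad\|f\|_{\rm op}\le\frac{2\|h_1\|_2}{\sqrt s}+\frac{\|h_2\|_{\rm op}}s.$$
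Conclude as in (a).

After $H$ is formed, both estimators need only $O(k)$ singular value decompositions of matrices of order $O(k)$. ∎

**Proof of Theorem 2.** Use $n_0$ observations from each sample, form $H$ as in (a), and
$$\text{reject if }\ m\hat\theta>12\hat\lambda.$$

*Power.* On the event of Lemma 6, we have $m\hat\theta\ge m|\mu|^2-4\Lambda$ and $12\hat\lambda\le96\Lambda$. The test rejects if $|\mu|^2>100\Lambda/m$. This follows from the assumed separation, using (6) with $\Omega=(\Sigma_P+\Sigma_Q)/n_0$ and $\langle\mu,\Omega\mu\rangle\le|\mu|^2\|\Omega\|$.

*Level.* Call a matrix *aligned* if, for some $\theta'>0$, deleting at most $7t$ lines leaves a matrix at operator distance less than $m\theta'/12$ from $\theta'J$. Rejection implies that the uncorrupted matrix $H$ is aligned.

If $P=Q$, the $Z_a$ are symmetric. Hence $H$ has the same law as $\operatorname{diag}(e)H$, where $e\in\{\pm1\}^m$ is uniform and independent of $H$.

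Fix $H$, and suppose that two sign vectors $e',e''$ both give aligned matrices, with constants $\theta',\theta''$. At least $36t$ columns are retained in both. Let $D$ be the set of rows retained in both on which $e'$ and $e''$ differ. On these rows the two matrices are negatives of each other, so
$$(\theta'+\theta'')\sqrt{36t\,|D|}<m(\theta'+\theta'')/12.$$
This gives $|D|<t$, so $e'$ and $e''$ differ in at most $15t=0.3m$ places.

All sign vectors that give an aligned matrix thus lie in one Hamming ball of radius $0.3m$. By Hoeffding's inequality, that ball has probability at most $e^{-0.08m}\le\delta$. ∎

## 5. Proof of Theorem 3

The test processes the data in batches. Earlier batches supply a direction, and the next batch is tested in that direction with a clipped one-dimensional statistic. Such projections are used in [15, 18].

The difficulty is to learn a direction that loses only a factor $1+O(\eta)$, for a small $\eta$, with failure probability below $e^{-k}$ and with only two moments.

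### 5.1 A tail lemma

**Lemma 8.** For $\eta\in(0,1)$ and $L\ge1$ there are $\kappa\in(0,1/4]$ and $\omega>0$ with the following property. Let $q\in(0,1/4]$, and let $U_1,\dots,U_L$ be adapted to a filtration. Suppose that, given the past, each $U_l$ is a sum of independent centred variables, each either Gaussian or bounded by $\omega/\sqrt{\log(1/q)}$, with total variance within $\omega$ of 1. Then for constants with $\sum c_l^2=1$,
$$\Pr\Big(\sum_lc_lU_l\ge(1+\eta)z_q\Big)\le(1-2\kappa)q.$$

*Proof.* Put $x=(1+\eta)z_q\le C\sqrt{\log(1/q)}$. Iterating Bernstein's moment generating function bound shows that the probability is at most $\exp(-x^2/(2+C\omega))$. Since $z_q^2\sim2\log(1/q)$ as $q\to0$, this is at most $q/2$ when $\omega$ is small and $q\le q_0(\eta)$.

For $q\in[q_0,1/4]$, replace $U_L,\dots,U_1$ in turn by independent standard Gaussians. The conditional Berry–Esseen theorem bounds the probability by $1-\Phi(x)+CL\omega$. On this compact range of $q$, the ratio $(1-\Phi(x))/q$ is bounded away from 1. Take $\kappa$ and then $\omega$ small. ∎

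### 5.2 The test

Choose constants in the following order: $\eta$ small in terms of $\varepsilon$; $L=\lceil1/\eta\rceil$ and $M=\eta^{-1/2}$; $\kappa$ from Lemma 8; $K$ large in terms of $\eta$; and $\zeta\le\eta$ small in terms of $\eta$ and $K$. In this section,
$$m=\lceil Kk\rceil,\qquad\psi(x)=\max(-M,\min(x,M)).$$

Split the data into a *pilot* batch and batches $0,1,\dots,L$. Each has $N_i=\lfloor n_i/(L+2)\rfloor$ observations from sample $i$. Put $N=N_1N_2/(N_1+N_2)$.

The pilot defines two functions of a direction $v$.

- The *scale* $s(v)$ is the infimum of the $s>0$ for which there is a centre $u$ such that $\psi^2((\langle v,\cdot\rangle-u)/s)$ has average at most 1 over the pilot $X$'s, and also over the pilot $Y$'s. By monotonicity and compactness, such a centre exists for every positive $s\ge s(v)$.
- Form $m$ differences $D_1,\dots,D_m$ from disjoint pilot data, each a mean of $\lfloor N/m\rfloor$ $Y$'s minus a mean of equally many $X$'s. The *lower estimate* $\ell(v)$ is the $\lceil m/4\rceil$-th smallest of the $\langle v,D_j\rangle$.

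At stage $l=1,\dots,L$, cut each sample in batches $0,\dots,l-1$ into $m$ equal blocks. Form the differences of block means $Z_1,\dots,Z_m$. For $I\subset[m]$, define $v_I=m^{-1}\sum_{a\in I}Z_a$ and
$$\operatorname{cost}(I)=\max\Big\{s(v_I),\ \ \eta^{-2}\sqrt{n/k}\max_{B\subset I,\ |B|\le\zeta m}\big(-\ell(v_B)\big)\Big\}.$$
The first term controls the noise. The second prevents a few blocks from cancelling the signal.

Choose $I$ of minimal cost subject to $|I|\ge(1-4\eta)m$. Put $v=v_I$ and $s=\operatorname{cost}(I)$. If $s>0$, take a corresponding centre $u$ and set $\varphi_l(x)=\psi((\langle v,x\rangle-u)/s)$. If $s=0$, set $\varphi_l=0$.

Let $\hat V_l\le1$ be the empirical variance of $\varphi_l$ over the pilot $X$'s. With averages taken over batch $l$, and independent standard Gaussians $g_l$, define
$$T_l=\sqrt N\,\big(\overline{\varphi_l(Y)}-\overline{\varphi_l(X)}\big)+\sqrt{1-\hat V_l}\,g_l,\qquad T=\sum_{l=1}^Lc_lT_l,\qquad c_l=\sqrt{\frac{2l}{L(L+1)}}.$$

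**Reject** if $T>(1+\eta)z_\alpha$, or if the test of Theorem 2 with error probability $\kappa\delta$ rejects.

### 5.3 Reduction to sequences

Write $\theta=|\mu|^2$, $F=\|\Sigma\|_F$ and $\sigma^2=\|\Sigma\|$. If no $C_\varepsilon$ worked, there would be a sequence of counterexamples with $k=o(n)$. Counterexamples to the power claim would also satisfy $k\sigma^2=o(n\theta)$ and
$$n\theta>(1+\varepsilon)(z_\alpha+z_\beta)\sqrt2F.\tag{7}$$
It suffices to prove both claims eventually along such sequences. Below, all the constants are fixed, and $o(\cdot)$, $O(\cdot)$ refer to the sequence. In particular $N\sim n/(L+2)$ and $m=o(N)$.

Call an event *likely* if it fails with probability at most $C_\eta e^{-c_\eta m}$. We use a bounded number of likely events at each stage, and $C_\eta,c_\eta$ do not depend on $K$ or $\zeta$. Choose $K$ so that their total failure probability is at most $\kappa\delta$.

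### 5.4 Level

The $2^m$ vectors $v_I$ are independent of the pilot. By the Dvoretzky–Kiefer–Wolfowitz inequality and a union bound, the following event fails with probability at most $4e^{-m}$.

**(E1)** For every $I$, the pilot empirical distribution functions of $\langle v_I,X\rangle$ and $\langle v_I,Y\rangle$ are uniformly within $\sqrt{m/N}=o(1)$ of the true ones.

Both $\psi$ and $\psi^2$ have bounded variation. So on (E1) their pilot averages are within $o(1)$ of their expectations, simultaneously for all $I,u,s$.

Suppose $P=Q$. On (E1), given the pilot and the earlier batches, $T_l$ is a sum of independent centred terms. Each is Gaussian or bounded by $2M/\sqrt N=o(k^{-1/2})$. The total variance is
$$\operatorname{Var}\varphi_l(X)+1-\hat V_l=1+o(1).$$
Put $U_l=T_l$ if (E1) holds at stage $l$, and $U_l=g_l$ otherwise. By Lemma 8, the rejection probability is at most $(1-2\kappa)\alpha+\kappa\delta+\kappa\delta\le\alpha$.

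### 5.5 The selected direction

Now consider the alternative. Theorem 2 gives the required power if $n\theta>C_\eta(\sqrt kF+k\sigma^2)$, so assume otherwise. With (7) and $k\sigma^2=o(n\theta)$, this gives $F>0$ and
$$c\sqrt kF\le n\theta=O(\sqrt kF),\qquad\sqrt k\,\sigma^2=o(F).\tag{8}$$

Fix a stage $l$ and write $Z_a=\mu+W_a$. The $W_a$ are i.i.d. and centred, with covariance $\Sigma/b$, where $b\sim lN/m$. Put
$$s_0=F/\sqrt{mb}\sim F/\sqrt{lN}.$$
By (8), both $\theta$ and $|\Sigma^{1/2}\mu|$ are $o(s_0)$.

**Claim.** It is likely that
$$0<s\le(1+2\eta)s_0,\qquad\langle v,\mu\rangle\ge(1-C\eta)\theta.\tag{9}$$

*Step 1: few blocks distort the signal.* Let $B_0=\{a:|\langle W_a,\mu\rangle|>\eta\theta\}$. By Chebyshev's inequality, each index lies in $B_0$ with probability at most $\sigma^2/(b\eta^2\theta)=o(1)$. Hence
$$\Pr(|B_0|>\zeta m)\le2^m\,o(1)^{\zeta m}\le e^{-m}$$
eventually.

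*Step 2: the lower estimates are accurate.* For a fixed direction $v'$, the variable $\langle v',D_j\rangle$ is symmetric about $\langle v',\mu\rangle$. Its variance is at most $4(m/N)|\Sigma^{1/2}v'|^2$. Symmetry and the inequalities of Chebyshev and Hoeffding give
$$\langle v',\mu\rangle-6\sqrt{m/N}\,|\Sigma^{1/2}v'|\le\ell(v')\le\langle v',\mu\rangle,\tag{10}$$
except with probability $2e^{-m/32}$. For small $\zeta$, at most $e^{m/64}$ sets $B$ have $|B|\le\zeta m$. So it is likely that (10) holds for all the corresponding $v_B$.

*Step 3: a good set exists.* Let $\xi_a=\sqrt b\,\Sigma^{1/2}W_a/F$. Its second moment operator $\Sigma^2/F^2$ has trace 1 and norm $o(1/m)$, by (8). For every $B\subset[m]$,
$$|\Sigma^{1/2}v_B|\le\frac{s_0}{\sqrt m}\Big|\sum_{a\in B}\xi_a\Big|+o(s_0).$$

Scan $a=1,\dots,m$, and put $a$ into a set $G$ if all of the following hold:

- Lemma 5, run on the whole sequence $(\xi_a)$ with $p=\eta$, accepts $a$;
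- $a\notin B_0$ and $|\xi_a|^2\le1/\eta$;
- $\langle\xi_a,\sum_{a'\in G,\,a'<a}\xi_{a'}\rangle\le\eta$.

The partial sums over $G$ have squared norm at most $(1/\eta+2\eta)m$. By Chebyshev's inequality, the last condition therefore fails with conditional probability $o(1)$. The total conditional probability of exclusion is at most $3\eta+o(1)$.

By the Azuma–Hoeffding inequality, it is likely that
$$|G|\ge(1-4\eta)m,\qquad\sum_{a\le m}\min(|\xi_a|^2,1/\eta)\le(1+\eta)m.$$
Expanding the square then gives $|\sum_G\xi_a|^2\le(1+3\eta)m$. For $B\subset G$, Lemma 5 gives $|\sum_B\xi_a|^2\le(1+o(1))|B|/\eta$. Hence
$$|\Sigma^{1/2}v_G|^2\le(1+3\eta+o(1))s_0^2,\qquad|\Sigma^{1/2}v_B|\le2\sqrt{\zeta/\eta}\,s_0\quad(B\subset G,\ |B|\le\zeta m).\tag{11}$$
Since $G$ avoids $B_0$, we also have $0\le\langle v_B,\mu\rangle\le2\theta=o(s_0)$ for every $B\subset G$.

*Step 4: $G$ has small cost.* Take the centre $E\langle v_G,X\rangle$ and the scale $(1+2\eta)s_0$. The standardized projections of both $X$ and $Y$ have second moment at most $(1+3\eta+o(1))/(1+2\eta)^2$. This is below 1 by a fixed margin, so (E1) gives $s(v_G)\le(1+2\eta)s_0$.

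By (10) and (11), the second term of $\operatorname{cost}(G)$ is at most
$$12\,\eta^{-5/2}\sqrt{\zeta(K+1)(L+3)}\;s_0.$$
Choose $\zeta$ to make this at most $s_0$. Then $s\le\operatorname{cost}(G)\le(1+2\eta)s_0$.

*Step 5: the selected set keeps the signal.* Split $I$ into $I\setminus B_0$ and $I\cap B_0$. By (10) and the definition of the cost,
$$\langle v,\mu\rangle\ge(1-4\eta-\zeta)(1-\eta)\theta+\ell(v_{I\cap B_0})\ge(1-6\eta)\theta-2\eta^2s_0\sqrt{k/n}.$$
By (8), $s_0\sqrt{k/n}\le C\sqrt L\,\theta$. Thus $\langle v,\mu\rangle\ge(1-C\eta)\theta>0$.

Finally, suppose $s=0$. Then there are arbitrarily short intervals that contain a fraction $1-\eta$ of both projected pilot samples. By (E1), such an interval has probability greater than $1/2$ under the laws of both $\langle v,X\rangle$ and $\langle v,X\rangle+\langle v,\mu\rangle$. This is impossible once its length is below $\langle v,\mu\rangle$. The claim is proved.

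### 5.6 Power

Suppose (E1) and (9) hold at stage $l$. Then, for a suitable absolute $C$,
$$\frac{\langle v,\mu\rangle}s\ge\gamma_l:=(1-C\eta)\frac{\theta\sqrt{lN}}F,\qquad\gamma_l=o(1).$$
Put $w(x)=(\langle v,x\rangle-u)/s$, and write $Y_j=X_j'+\mu$ with $X'_j\sim P$. Since $\psi$ is nondecreasing, $\varphi_l(Y_j)\ge\psi(w(X_j')+\gamma_l)$.

By (E1), $E\psi^2(w(X))\le1+o(1)$. Markov's inequality then gives
$$E\big[\psi(w(X)+\gamma_l)-\psi(w(X))\big]\ge\gamma_l\Pr(|w(X)|\le M-\gamma_l)\ge(1-2\eta)\gamma_l.$$
Both $\psi(w(X)+\gamma_l)$ and $\psi(w(X))$ have variance $\hat V_l+o(1)$.

Replace each $\varphi_l(Y_j)$ in $T_l$ by its lower bound and subtract the conditional mean. The resulting variable $U_l$ satisfies the hypotheses of Lemma 8, and
$$T_l\ge(1-2\eta)\sqrt N\gamma_l+U_l.$$
If (E1) or (9) fails at stage $l$, set $U_l=g_l$.

Since $\sum_lc_l\sqrt l=\sqrt{L(L+1)/2}$, outside an event of probability $\kappa\delta$ we have
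$$T\ge(1-C\eta)\frac{n\theta}{\sqrt2F}+\sum_lc_lU_l\ge(1+\eta)(z_\alpha+z_\beta)+\sum_lc_lU_l.$$
The last step uses (7), with $\eta$ small in terms of $\varepsilon$. Lemma 8, applied to the $-U_l$, bounds the type II error by $(1-2\kappa)\beta+\kappa\delta\le\beta$. ∎

## 6. Proof of Proposition 4

Keep the notation $F,\sigma^2$. Restrict to Gaussian models with $n_1EX+n_2EY=0$. Then $\bar Y-\bar X\sim N(\mu,\Sigma/n)$ is sufficient.

Let $\lambda_i$ be the positive eigenvalues of $\Sigma$. In the eigenbasis, take $\mu_i=\pm\rho\lambda_i/F$ with independent uniform signs, so that $|\mu|=\rho$. Let $P_0$ be the null law and $P_1$ this mixture. In standardized coordinates $g_i$, the likelihood ratio is
$$\mathcal L=\prod_ie^{-\gamma_i^2/2}\cosh(\gamma_ig_i),\qquad\gamma_i^2=\frac{n\rho^2\lambda_i}{F^2}.$$
Put $\tau^2=\frac12\sum_i\gamma_i^4$, so that $\tau=n\rho^2/(\sqrt2F)$.

(a) We have $\mathrm{KL}(P_1\|P_0)\le\log E_0\mathcal L^2=\sum_i\log\cosh\gamma_i^2\le\tau^2$. The inequality $\log\cosh x\ge x^2/2-x^4/12$ gives $\mathrm{KL}(P_0\|P_1)\le\tau^2/2$.

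By data processing, a test with errors $\alpha,\beta$ forces one of these divergences to be at least $\frac34k-\log2\ge k/4$. Hence $n\rho^2\ge F\sqrt{k/2}$. The same argument for a single shift along a top eigenvector gives $n\rho^2\ge k\sigma^2/2$. Average the two bounds.

(b) Suppose that along a subsequence there are successful tests with $\tau=(1-\varepsilon)(z_\alpha+z_\beta)$. Then $\max_i\gamma_i^2=\sqrt2\,\tau\sigma^2/F\to0$. For fixed real $r$, Taylor expansion shows that the $i$-th factor contributes $r(r-1)\gamma_i^4/4+O(\gamma_i^6)$ to $\log E_0\mathcal L^r$. Thus
$$\log E_0\mathcal L^r=\big(r(r-1)/2+o(1)\big)\tau^2.\tag{12}$$

If $\tau$ is bounded along a further subsequence, then $\log\mathcal L$ is asymptotically $N(-\tau^2/2,\tau^2)$ under $P_0$. Le Cam's third lemma and the Neyman–Pearson lemma give $z_\alpha+z_\beta\le\tau+o(1)$, a contradiction.

Otherwise, pass to a subsequence with $\tau\to\infty$, $z_\alpha/\tau\to x$ and $z_\beta/\tau\to y$. Then $x+y>1$. Put $r=x/(x+y)$ and $dP_r\propto\mathcal L^rdP_0$. By (12) and Chernoff's bound, $\tau^{-2}\log\mathcal L\to r-\frac12$ in $P_r$-probability. Therefore, in $P_r$-probability,
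$$\tau^{-2}\log\frac{dP_r}{dP_0}\to\frac{r^2}2,\qquad\tau^{-2}\log\frac{dP_r}{dP_1}\to\frac{(1-r)^2}2.$$
If $x>0$, then $r<x$ and $\alpha\le e^{-z_\alpha^2/2}$ imply $P_r(\text{reject})\to0$. If $x=0$, then $P_r=P_0$ and $P_r(\text{reject})\le1/4$. Symmetrically, $P_r(\text{accept})\le1/4+o(1)$. This is a contradiction. ∎

## 7. The classical statistics do not suffice

Take $n_1=n_2=N$ and $S(x)=x/|x|$. Averaging over $i\ne i'$ and $j\ne j'$, the statistics in [6] are
$$T_{CQ}=\operatorname{avg}\langle Y_j-X_i,Y_{j'}-X_{i'}\rangle,\qquad T_{WMW}=\operatorname{avg}\langle S(Y_j-X_i),S(Y_{j'}-X_{i'})\rangle,$$
and, for one sample, $T_S=\operatorname{avg}\langle S(Y_j),S(Y_{j'})\rangle$.

**Proposition 9.**

(a) Let $d=1$ and $N\mu^2\ge4$. There is a noise law of variance 1 for which $\Pr(T_{CQ}<0)\ge1/(4N\mu^2)$.

(b) There are symmetric noise laws on $\mathbb R^d$ with $\|\Sigma\|=o(\|\Sigma\|_F)$ for which the following holds. Against shifts with $N|\mu|^2\sim d^{1/10}\|\Sigma\|_F$, any level-$\alpha$ test that rejects when $T_{WMW}$ or $T_S$ exceeds a deterministic critical value has
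$$\limsup_{d\to\infty}\ \limsup_{N\to\infty}\ \text{power}\le\alpha.$$

So the mean test with a nonnegative critical value can require separation of order $1/\beta$. The spatial tests can lose a power of the dimension even at a fixed level. In particular, the favourable comparisons of [6] do not extend to general noise.

*Proof.* (a) Let the noise equal $\pm N\mu$ with probability $1/(2N^2\mu^2)$ each, and 0 otherwise. With probability at least $\frac1{2N\mu^2}\big(1-\frac2{N\mu^2}\big)$, exactly one $X_i$ equals $N\mu$ and all other noise terms vanish. On that event, $T_{CQ}=-\mu^2$.

(b) Let $\Pi$ project onto three coordinates, and take
$$P=(1-p)N(0,I_d)+pN(0,r^2\Pi),\qquad p=d^{-1/8},\quad r=d^{1/4},\quad N|\mu|^2=d^{3/5}.$$
Then $\|\Sigma\|_F\sim d^{1/2}$ and $\|\Sigma\|\sim d^{3/8}$.

Fix $d$. Put $\bar S=N^{-2}\sum_{i,j}S(Y_j-X_i)$ and $R(x)=ES(x-X)$. Expanding the square gives, under both hypotheses,
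$$NT_{WMW}=N|\bar S|^2-2E|R(X)|^2+o_P(1).$$
Under the null, $\sqrt N\bar S$ converges to a Gaussian vector $G$ with covariance $2E\,R(X)\otimes R(X)$.

Shifting the $Y_j$ changes the kernel by $o(1)$ in $L^2$. It therefore changes $\sqrt N\bar S$ by a deterministic vector $a$ plus $o_P(1)$. Since $|S(x+\mu)-S(x)|\le2|\mu|/|x|$,
$$|a|\le2d^{3/10}E|X_1-X_2|^{-1}\le Cd^{3/10}(d^{-1/2}+p^2/r)\le Cd^{-1/5}.$$

For $x$ in the range of $\Pi$, each mixture component contributes a nonnegative multiple of $x$ to $R(x)$. Keeping only the second component gives $E|\Pi R(X)|^2\ge cp^3$. So $\lambda:=\|\operatorname{Cov}G\|\ge cd^{-3/8}$, and $|a|^2=o(\lambda)$.

It follows that $|G+a|^2-|G|^2=2\langle G,a\rangle+|a|^2=o_P(\lambda)$ as $d\to\infty$. But $|G|^2/\lambda$ is a $\chi_1^2$ variable plus an independent variable. Hence the Kolmogorov distance between $|G+a|^2$ and $|G|^2$ tends to zero, which proves the claim for $T_{WMW}$.

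For $T_S$, use $\bar S=N^{-1}\sum_jS(Y_j)$. Now $\lambda\ge p/3$, while
$$|a|^2\le Cd^{3/5}(d^{-1/2}+p/r)^2\le Cd^{-3/20}=o(\lambda).$$
The same argument applies. ∎

## 8. Limitations

The exact constant is proved for the shift model, when $k$ is small compared with both $n$ and the effective dimension $\operatorname{tr}\Sigma^2/\|\Sigma\|^2$. For other covariances we obtain optimality up to an absolute constant.

The test of Theorem 3 searches over $\delta^{-O_\varepsilon(1)}$ subsets, whereas the procedures of Theorems 1 and 2 run in time polynomial in $\log(1/\delta)$. The numerical constants are large and have not been optimized.
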